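\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\bD}{\mathbb D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cc}{\mathsf c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
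\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the $A=B$ relations and logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized $A=B$ relations on the moduli spaces of stable curves, which imply the strong DR/DZ equivalence. The relations were proved in the Gorenstein quotient by Blot, Lewa\'nski, and Shadrin, and in general through a virtual localization computation of Blot, Sauvaget, and Shadrin. We obtain them from the Chern classes of the de Rham cohomology of one line bundle on the universal curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cohomological field theories and their hierarchies}
A cohomological field theory (CohFT) is a system of classes on the moduli spaces $\oM_{g,n}$ compatible with the gluing and forgetful maps. It gives rise to two integrable systems. The Dubrovin--Zhang hierarchy~\cite{DZ,BPS} is built from the integrals of the CohFT against $\psi$-classes. Buryak's double ramification hierarchy~\cite{Bur} is built from its integrals over the cycles $\lambda_g\DR_g$. The strong DR/DZ equivalence, conjectured in~\cite{BDGR}, says that an explicit normal Miura transformation takes the first hierarchy to the second.

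\subsection{Reduction to tautological relations}
The equivalence was established in the following steps.
\begin{itemize}
\item Buryak, Gu\'er\'e, and Rossi~\cite{BGR} reduced it to an equality between two families of tautological classes, called $A$ and $B$.
\item Buryak and Shadrin~\cite{BS} extended this equality to the generalized $A=B$ relations. The form of $B$ used below comes from~\cite{BLRS}.
\item Blot, Lewa\'nski, and Shadrin~\cite{BLS} introduced the \emph{master relation}, which is equivalent to $A=B$ by a combinatorial theorem on leveled trees from~\cite{BLS-Omega}. They proved it in the Gorenstein quotient by reduction to the trivial CohFT, where the Witten--Kontsevich theorem and the DR/DZ equivalence were known.
\item Blot, Sauvaget, and Shadrin~\cite{BSS} proved the master relation itself by virtual localization on the space of relative stable maps to $\mathbb P^1$.
\end{itemize}
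The shortest earlier proof that we know combines~\cite{BSS} with the combinatorial theorem of~\cite{BLS-Omega}. See~\cite{BLS-obs} for a recent account of the subject.

We give a new proof of all the generalized $A=B$ relations in cohomology (Theorem~\ref{thm:main}). This contains the main theorem of~\cite{BLS}. The consequences for the hierarchies then follow from~\cite{BGR} and~\cite[Section~4]{BS}, exactly as they do in~\cite{BLS}.

\subsection{Approach to the proof}
The relations say that certain classes on $\oM_{g,n+m}$ vanish in degrees above $2g-2+m$. This number is the dimension of the first cohomology of a nontrivial rank one local system on a genus $g$ curve with $m$ punctures, and this observation drives the proof.

We take a twist of the line bundle $\cO(\sum a_ix_i)$ and consider all its connections with logarithmic poles at the last $m$ marked points. After we discard the connections with certain integer residues, their de Rham cohomology groups form a vector bundle, and the Chow ring of the base is still that of $\oM_{g,n+m}$. The Chern classes of this bundle vanish above its rank, which gives the master relation. For $m=1$ the rank goes up by one, and the top Chern class is $\lambda_g\DR_g$. This argument replaces virtual localization.

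To pass from the master relation to $A=B$, we characterize $B$ by a single linear equation and solve it in a group of formal substitutions. This replaces the combinatorial theorem of~\cite{BLS-Omega}.

We use no result of~\cite{BLS,BLS-Omega,BSS} and nothing about integrable systems. Apart from general intersection theory, we need only the three standard properties of double ramification cycles stated in Section~\ref{sec:facts}. For $m\geq2$ even these are unnecessary, see Remark~\ref{rem:final}.

\subsection{Sources of the ideas}
The master relation, and the plan of deducing $A=B$ from it, are due to~\cite{BLS,BLS-Omega}. Our bundle was suggested by the Euler class inserted in the localization formula of~\cite{BSS}. Comparing the Grothendieck--Riemann--Roch formula with the rank of a bundle is a classical source of relations~\cite{Mum,Fab}, and the role of integer residues is familiar from~\cite{Del}. The section in Section~\ref{sec:top} is a de Rham analogue of one used by Dudin~\cite{Dud}. Lemma~\ref{lem:B} expresses at the level of classes the successive subtraction of differential polynomials that led to $B$ in~\cite{BDGR,BGR,BS}. The expansion~\eqref{eq:A-trees} also appears in~\cite{BLS}.

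\subsection{Structure of the paper}
In Section~\ref{sec:AB} we state the main theorem and set up the notation. In Section~\ref{sec:master} we prove the master relation, and in Section~\ref{sec:proof} we deduce the main theorem.

We work over $\mathbb C$ with rational coefficients, and use the intersection theory of~\cite{Ful}, extended to Deligne--Mumford stacks in~\cite{Vis}. Section~\ref{sec:master} takes place in the Chow ring $\CH^*$ and Section~\ref{sec:proof} in cohomology. The degree of a class is its complex codimension.

\section{The \texorpdfstring{$A=B$}{A=B} relation}\label{sec:AB}

\subsection{Basic notation for trees}
Throughout, $g,m\geq0$, $n\geq1$, and $2g-2+n+m>0$. The first $n$ markings of $\oM_{g,n+m}$ are called \emph{regular}. They carry positive integer weights $a_1,\dots,a_n$, and $a\coloneqq\sum a_i$. The last $m$ markings are called \emph{frozen}.

An \emph{$m$-series} $X$ is a collection of classes $X_{g,n}(a_1,\dots,a_n)$ on $\oM_{g,n+m}$, given for all $g$, $n$, and all weights, and equivariant under permutations of the regular markings. We write $X=X_-+X_+$, where $X_-$ consists of the components of degree at most $2g-2+m$. We call $X$ \emph{low} if $X_+=0$. The two basic examples, an $m$-series and a $1$-series, are
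\[
\Psi^m_{g,n}\coloneqq\prod_{i=1}^n\frac1{1-a_i\psi_i},\qquad
\Lambda_{g,n}\coloneqq\lambda_g\DR_g(a_1,\dots,a_n,-a).
\]

We denote by $\SRT_{g,n,m}$ the set of stable trees for $\oM_{g,n+m}$ with a root vertex $v_r$ that carries all frozen legs. For such a tree $T$, let $b_T\colon\oM_T\to\oM_{g,n+m}$ be the gluing map. The weight $a(v)$ of a vertex is the sum of the weights of the regular legs attached to $v$ or to its descendants. For a class $\alpha$ on $\oM_T$ put
\[
\langle\alpha\rangle_T\coloneqq\Big(\prod_{v\neq v_r}a(v)\Big)\,(b_T)_*\alpha .
\]
This vanishes if some $a(v)=0$, so we omit such trees from now on.

At a vertex $v\neq v_r$ we regard the half-edge that points to the root as frozen. The other half of that edge is regarded as regular, with weight $a(v)$. In this way an $m$-series $X$ gives a class $X(v_r)$ on the moduli space of the root, and a $1$-series $F$ gives a class $F(v)$ for every other vertex. The symbol $\Psi(v)$ means $\Psi^m(v)$ at the root and $\Psi^1(v)$ elsewhere.

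\subsection{Definition of the \texorpdfstring{$B$}{B} class}
A \emph{level function} of height $k$ on $T$ is a surjection $\ell\colon V(T)\to\{0,\dots,k\}$ that strictly increases away from the root. Let $d\colon V(T)\to\mathbb Z_{\geq0}$ be any function. The triple $(T,d,\ell)$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_{\ell(v)\leq i}(d(v)+1)-1\leq\sum_{\ell(v)\leq i}2g(v)-2+m\qquad\text{for all }0\leq i<k.
\end{equation}
With a subscript denoting the homogeneous component of that degree, define
\begin{equation}\label{eq:B}
B^m_{g,n}\coloneqq\sum_{\substack{(T,d,\ell)\text{ admissible}\\ T\in\SRT_{g,n,m}}}(-1)^{\max\ell}\Big\langle\bigotimes_{v}\Psi(v)_{d(v)}\Big\rangle_T .
\end{equation}

\subsection{Definition of the \texorpdfstring{$A$}{A} class and the main theorem}
Let $\oM^\sim$ be the space of genus $g$ rubber stable maps to $\mathbb P^1$ with profile $(a_1,\dots,a_n)$ over $0$ and $(a)$ over $\infty$. Put $r=2g-1+n$. The stabilized source defines a map $s\colon\oM^\sim\to\oM_{g,n+1}$, and $\DR_g=s_*[\oM^\sim]^\vir$. The target with its $r$ branch points defines a map $t\colon\oM^\sim\to LM_r/\mathfrak S_r$, where $LM_r$ is the Losev--Manin space. Let $\psi_0,\psi_\infty$ be the cotangent classes of $LM_r$ at $0$ and $\infty$. Define
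\[
A^1_{g,n}\coloneqq s_*\Big(\frac{\lambda_g}{1-t^*\psi_0}\cap[\oM^\sim]^\vir\Big),\qquad
A^0_{g,n}\coloneqq\frac1a\,\pi_*A^1_{g,n},\qquad
A^m_{g,n}\coloneqq0\quad(m\geq2),
\]
where $\pi$ forgets the frozen marking. Since $A^1_{g,n}$ starts in degree $2g$, we have $A^m_-=0$ for all $m$.

The degree $d$ components of $A^m_{g,n}$ and $B^m_{g,n}$ are homogeneous polynomials of degree $d$ in the weights. This is clear for $B$, and for $A$ it will come out of the proof.

\begin{theorem}[main theorem]\label{thm:main}
Let $g,m\geq0$, $n\geq1$, and $2g-2+n+m>0$. In the cohomology of $\oM_{g,n+m}$ we have
\[
\deg\big(B^m_{g,n}-A^m_{g,n}\big)\leq2g-2+m.
\]
In particular, for every class $\alpha$, the integral $\int_{\oM_{g,n+m}}\alpha\,(B^m_{g,n}-A^m_{g,n})$ is a polynomial in $a_1,\dots,a_n$ of degree at most $2g-2+m$.
\end{theorem}

For tautological $\alpha$, the cases $m\geq2$, $m=1$, and $m=0$ of the last assertion are the three statements of the main theorem of~\cite{BLS}.

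\subsection{Standard facts on double ramification cycles}\label{sec:facts}

\subsubsection{Compact type}\label{fact:ct}
On the locus $\Mct\subset\oM_{g,n+1}$ of curves of compact type, $\DR_g(a_1,\dots,a_n,-a)$ is the pull-back of the zero section of the universal Jacobian under the Abel--Jacobi section. The latter is given by the multidegree zero twist of $\cO(\sum a_ix_i-ax_{n+1})$. See~\cite{MW13}, or~\cite{Hol,MW20}.

The class $\lambda_g$ annihilates all cycles supported outside $\Mct$, because the residue at a non-separating node is a trivial quotient of the Hodge bundle $\EE$.

\subsubsection{Cotangent classes of the target}\label{fact:psi}
For positive integers with $r_1+\dots+r_k=r$, let $\Sigma_{r_1,\dots,r_k}$ be the class of the closed stratum of chains with $r_i$ branch points on the $i$-th component, counted from $\infty$. By~\cite[Equation~(2) and Proposition~2.5]{BSSZ},
\begin{equation}\label{eq:psi-target}
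\psi_0=\sum_{r_1+r_2=r}\frac{r_1}r\,\Sigma_{r_1,r_2},\qquad
\psi_\infty=\sum_{r_1+r_2=r}\frac{r_2}r\,\Sigma_{r_1,r_2},\qquad
t^*\psi_\infty=a\,s^*\psi_{n+1}.
\end{equation}
The last formula has no boundary correction. Indeed, $x_{n+1}$ is the only point over $\infty$, so by stability of the map its component is never contracted by $s$.

\subsubsection{Splitting}\label{fact:split}
We have
\begin{equation}\label{eq:splitting}
s_*\big(\lambda_g\,t^*\Sigma_{r_1,\dots,r_k}\cap[\oM^\sim]^\vir\big)=\sum\Big\langle\bigotimes_{i=1}^k\Lambda(v_i)\Big\rangle_T .
\end{equation}
The sum is over $T\in\SRT_{g,n,1}$ together with a numbering $v_1,\dots,v_k$ of the vertices that increases away from the root and satisfies $2g(v_i)-2+\mathrm{val}(v_i)=r_i$.

This is the degeneration formula~\cite{Li}, \cite[Lemma~2.4]{BSSZ}, applied at every node of the target. By~\cite[Lemma~2.3]{BSSZ}, a term survives $s_*$ only if over each target component exactly one connected component of the source is not a trivial cover. Such a term is a product of $k$ double ramification cycles glued along a stable graph, multiplied by the contact orders at the edges. The factor $\lambda_g$ leaves only trees, and on a tree the contact orders are the numbers $a(v)$.

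\subsection{Substitutions}
A \emph{star tree} is a tree in $\SRT_{g,n,m}$ all of whose non-root vertices are adjacent to the root. We allow regular legs at the root, and we allow the tree with one vertex.

A \emph{substitution} is a formal sum $\bF=\id+F$, where $F$ is a $1$-series. For an $m$-series $X$ and a second substitution $\bG=\id+G$, put
\[
(X\circ\bF)_{g,n}\coloneqq\sum_{T\text{ star}}\Big\langle X(v_r)\otimes\bigotimes_{v\neq v_r}F(v)\Big\rangle_T,
\qquad
\bG\circ\bF\coloneqq\bF+G\circ\bF .
\]
In words, each regular leg of $X$ is either left alone or glued to a copy of $F$. We call $\bF$ low if $F$ is low.

\begin{lemma}\label{lem:group}
Substitutions form a group, which acts linearly on $m$-series from the right. Low substitutions form a subgroup, which preserves low series.
\end{lemma}

\begin{proof}
Both $(X\circ\bG)\circ\bF$ and $X\circ(\bG\circ\bF)$ are the sum over all ways to glue copies of $G$ to some regular legs of $X$, and then copies of $F$ to some regular legs of the result. This gives associativity. If $X$ and $F$ are low, each term of $X\circ\bF$ has degree at most
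\[
2g(v_r)-2+m+\sum_{v\neq v_r}\big(1+(2g(v)-1)\big)=2g-2+m.
\]
By stability, $(X\circ\bF-X)_{g,n}$ involves only those $X_{g',n'}$ with $2g'+n'<2g+n$. So the equation $\bG\circ\bF=\id$, that is, $G=-F-(G\circ\bF-G)$, can be solved recursively, and $G$ is low if $F$ is.
\end{proof}

We will use three substitutions:
\[
\bPsi\coloneqq\id+\Psi^1,\qquad\bA\coloneqq\id+A^1,\qquad\bD\coloneqq\id-\frac{\Lambda}{1+a\psi_{n+1}} .
\]

\section{The master relation}\label{sec:master}

\subsection{Main definitions and statements}
In this section $m\geq1$. Our goal is the following statement. Up to the sign $(-1)^d$ in degree $d$, it is the master relation of~\cite{BLS,BSS}.

\begin{theorem}[master relation]\label{thm:master}
The series $N^m\coloneqq\Psi^m\circ\bD$ satisfies
\[
N^m_+=\delta_{m,1}\frac{\Lambda}{1+a\psi_{n+1}} .
\]
\end{theorem}

\subsubsection{Tails}
Write $\oM=\oM_{g,n+m}$, and let $q\colon\cC\to\oM$ be the universal curve, with regular sections $x_i$ and frozen sections $y_j$. Let $\omega$ be the relative dualizing sheaf, $Y=\sum y_j$, and $K=c_1(\omega(Y))$. Then $K\cdot y_j=0$ and $q_*K=2g-2+m$.

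A \emph{tail} of a curve is a subcurve that is cut off by a separating node and contains no frozen marking. Its \emph{type} $\tau=(h,I)$ records its genus and its set of markings. Let $\mathcal T$ be the set of types with $I\neq\emptyset$ that occur on $\oM$, partially ordered by $(h',I')\leq(h,I)$ if $h'\leq h$ and $I'\subseteq I$. Put $a_\tau=\sum_{i\in I}a_i$.

Since $m\geq1$, two tails of a curve are nested or disjoint. By stability, a curve has at most one tail of each type $\tau\in\mathcal T$. The curves that have one form a smooth divisor $\iota_\tau\colon\Delta_\tau\hookrightarrow\oM$, and these tails sweep out a divisor $C_\tau\subset\cC$.

\subsubsection{The line bundle}
Let $T_{y_1}$ be the tangent line bundle at $y_1$. Define
\[
D\coloneqq\sum_{i=1}^na_ix_i+\sum_{\tau\in\mathcal T}a_\tau C_\tau,\qquad
L\coloneqq\cO(D-ay_1)\otimes q^*T_{y_1}^{\otimes a}.
\]
The bundle $\cO(C_\tau)$ has degree $-1$ on a tail of type $\tau$ and degree $0$ on any other tail. Hence \emph{$L$ has degree zero on every fiber and on every tail}. It is also canonically trivial along $y_1$.

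For a divisor class $\xi$ on $\cC$ put
\[
\cc(\xi)\coloneqq\exp q_*\big(K\log(1+\xi)\big).
\]
Let $\gamma_k$ be the degree $k$ component of $\cc(c_1(L))$, and let
\[
P(z)\coloneqq\sum_{k\geq0}\gamma_k\,z^{2g-2+m-k}.
\]
We have $D=c_1(L)+ay_1+aq^*\psi_{n+1}$, and $y_1$ is killed by $K$. So the identity $\log(z+\xi)=\log z+\log(1+\xi/z)$ gives, for a formal variable $\nu$,
\begin{equation}\label{eq:shift}
\cc(D+\nu)=P(1+a\psi_{n+1}+\nu).
\end{equation}

\begin{theorem}\label{thm:chern}
If $m\geq2$, then $\gamma_k=0$ for $k>2g-2+m$. If $m=1$, then $\gamma_k=0$ for $k>2g$, and $\gamma_{2g}=\Lambda_{g,n}$.
\end{theorem}

By~\eqref{eq:shift} with $\nu=0$, this has the following consequence.

\begin{corollary}\label{cor:cD}
The part of $\cc(D)$ of degree above $2g-2+m$ is $\delta_{m,1}\Lambda_{g,n}/(1+a\psi_{n+1})$.
\end{corollary}

\begin{example}
For $g=n=m=1$ the set $\mathcal T$ is empty and $\cc(D)=1/(1-a\psi_1)$. We get $a^2\psi_1^2=\lambda_1\DR_1(a,-a)$ on $\oM_{1,2}$. Both sides integrate to $a^2/24$.
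\end{example}

We prove Theorem~\ref{thm:chern} in Sections~\ref{sec:conn}--\ref{sec:top} and deduce Theorem~\ref{thm:master} in Section~\ref{sec:expansion}.

\subsection{The space of connections}\label{sec:conn}
A \emph{connection} on a fiber $C$ is a $\mathbb C$-linear map of sheaves $\nabla\colon L|_C\to L|_C\otimes\omega_C(Y)$ that satisfies the Leibniz rule for $d\colon\cO_C\to\omega_C$. In a local trivialization $\nabla=d+\eta$, where $\eta$ is a section of $\omega_C(Y)$. The residues of $\eta$ do not depend on the trivialization, and they are opposite at the two branches of a node. On the normalization of a component they add up to minus the degree of $L$. Summing over the components of a tail, we see that \emph{the residue vanishes at every node that cuts off a tail}. If $m=1$, it vanishes at $y_1$ for the same reason.

Since $R^1q_*\omega(Y)=0$, connections exist locally on $\oM$. So the pairs $(C,\nabla)$ form a torsor $p\colon\cX\to\oM$ under the vector bundle $q_*\omega(Y)$. Pull-back to a torsor under a vector bundle is an isomorphism on Chow groups. This follows from the projective bundle formula, as the torsor is the complement of a hyperplane subbundle in a projective bundle.

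The \emph{free points} of $C$ are the branches of the nodes that do not cut off a tail, together with $y_1,\dots,y_m$ if $m\geq2$. Thus $C$ has no free points exactly when $m=1$ and $C$ is of compact type.

Fix a bound $\mu$ for the absolute values of the degrees of $L$ on the components of all fibers. Let $\cU\subset\cX$ be the locus where no residue at a free point is an integer in $[-\mu,\mu]$.

\begin{lemma}\label{lem:U}
The locus $\cU$ is open, and $p^*\colon\CH^*(\oM)\to\CH^*(\cU)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $b\colon\oM'\to\oM$ be the gluing map of a one-edge graph whose node is free, or the identity map with a chosen point $y_j$ if $m\geq2$. The residue at this free point is a regular function on $b^*\cX$, affine on the fibers over $\oM'$. It is non-constant on every fiber. Indeed, in the dual graph a free point lies on a cycle or on a path between two frozen legs, and $\omega_C(Y)$ has a section with residues $\pm1$ along that cycle or path.

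A level set $H$ of this function is therefore an affine subbundle and a principal divisor. Every class on $H$ comes from $\oM'$, so its push-forward to $b^*\cX$ is a multiple of $[H]=0$. The complement of $\cU$ is the union of the images of finitely many such $H$ under the finite maps $b^*\cX\to\cX$. Hence it is closed, and $\CH_*(\cX\setminus\cU)\to\CH_*(\cX)$ is zero. The excision sequence completes the proof.
\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $(C,\nabla)\in\cU$, and let $f\neq0$ be a horizontal section of $L|_C$ or of its dual. Then $m=1$, the curve $C$ is of compact type, and $f$ has no zeros.
\end{lemma}

\begin{proof}
Take a component on which $f$ is not identically zero. On its normalization we have locally $df/f=\mp\eta$. So each residue is, up to sign, the order of vanishing of $f$, which is an integer in $[0,\mu]$. Hence this component has no free points. All its residues then vanish, so $f$ has no zeros on it. In particular, $f$ is not identically zero on any adjacent component. Since $C$ is connected, the same conclusions hold for all components.
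\end{proof}

\subsection{The de Rham bundle}\label{sec:bundle}
Consider the $K$-theory class
\[
V\coloneqq Rq_*(L\otimes\omega(Y))-Rq_*L .
\]
Let $K_0=c_1(\omega)$. The relative Todd class of $q$ is $K_0/(e^{K_0}-1)$ plus a class supported at the nodes, which is killed by $K_0$~\cite[Section~5]{Mum}. So the Grothendieck--Riemann--Roch formula gives $\mathrm{ch}(Rq_*(L\otimes\omega)-Rq_*L)=q_*(K_0e^{c_1(L)})$. Allowing poles along $Y$ adds $\sum_jL|_{y_j}$. Thus $\mathrm{ch}\,V=q_*(Ke^{c_1(L)})$. Since $\log c=\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k$, we obtain
\begin{equation}\label{eq:GRR}
\operatorname{rk}V=2g-2+m,\qquad c_k(V)=\gamma_k .
\end{equation}

On the universal curve over $\cU$ we have the complex
\[
\cK\coloneqq\big[L\xrightarrow{\ \nabla\ }L\otimes\omega(Y)\big]
\]
in degrees $0$ and $1$. Its differential is $\cO_\cU$-linear. So $Rq_*\cK$ is a perfect complex of class $-p^*V$, and its formation commutes with base change.

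On a fiber $(C,\nabla)$, the group $\mathbb H^0(\cK)$ consists of the horizontal sections of $L$. The group $\mathbb H^2(\cK)$ is the cokernel of $\nabla\colon H^1(L)\to H^1(L\otimes\omega(Y))$. By the Leibniz rule, and because exact forms have no residues, the Serre transpose of this map is minus the dual connection $H^0(L^{-1}(-Y))\to H^0(L^{-1}\otimes\omega)$. It is injective by Lemma~\ref{lem:horizontal}. Thus $\mathbb H^2(\cK)=0$.

If $m\geq2$, then also $\mathbb H^0(\cK)=0$ by Lemma~\ref{lem:horizontal}. So $R^1q_*\cK$ is a vector bundle on $\cU$ of class $p^*V$. By~\eqref{eq:GRR} and Lemma~\ref{lem:U}, $\gamma_k=0$ for $k>2g-2+m$.

If $m=1$, we use the subcomplex $\cK'\coloneqq[L(-y_1)\to L\otimes\omega(y_1)]$. It fits into the exact sequence
\begin{equation}\label{eq:sequence}
0\to\cK'\to\cK\to L|_{y_1}\to0 .
\end{equation}
On each fiber $\mathbb H^2(\cK')=\mathbb H^2(\cK)=0$, and $\mathbb H^0(\cK')=0$ by Lemma~\ref{lem:horizontal}. So $Q\coloneqq R^1q_*\cK'$ is a vector bundle of rank $2g$ and class $p^*V+\cO$. Hence $\gamma_k=0$ for $k>2g$, and $p^*\gamma_{2g}=c_{2g}(Q)$.

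\subsection{The top Chern class}\label{sec:top}
Let $m=1$, so that $q_*\omega(Y)=\EE$. To finish the proof of Theorem~\ref{thm:chern} we must show that $c_{2g}(Q)=p^*\Lambda_{g,n}$.

Over $\Mct$ the bundle $L$ has multidegree zero and defines the Abel--Jacobi section. Let $Z\subset\Mct$ be the preimage of the zero section. A family of curves of compact type maps to $Z$ if and only if $L$ has a trivialization $f$ on it with $f(y_1)=1$. Such an $f$ is unique, and it is horizontal for a unique connection $\nabla_f$.

The connecting map of~\eqref{eq:sequence} is a section $\cO\to Q$. Let $W\subset\cU$ be its zero scheme. A family maps to $W$ if and only if $L$ has a horizontal section $f$ on it with $f(y_1)=1$. By Lemma~\ref{lem:horizontal}, the family is then of compact type and $f$ is a trivialization. So $p\colon W\to Z$ is an isomorphism, with inverse given by $\nabla_f$.

\begin{lemma}\label{lem:lambda}
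Let $S\subset Z$ be an integral closed substack, $\overline S$ its closure in $\oM$, and $S'\subset W$ its lift. Then $[S']=p^*(\lambda_g\cap[\overline S])$ in $\CH_*(\cU)$.
\end{lemma}

\begin{proof}
Let $\widetilde S$ be the normalization of $\overline S$. Then $\nabla_f$ is a rational section of the torsor $\cX_{\widetilde S}\to\widetilde S$. We claim that it is regular. By normality it suffices to check this over a discrete valuation ring whose generic point maps to $S$. Let $\varepsilon$ be a uniformizer, and let $\nabla_0$ be any connection defined over this ring, so that $\nabla_f=\nabla_0-(\nabla_0f)/f$. At the generic point of a component of the special fiber we can write $f=\varepsilon^kf_0$, where $f_0$ generates $L$. So $(\nabla_0f)/f=(\nabla_0f_0)/f_0$ is regular there. Since the special fiber is reduced, the claim follows.

This section identifies $\cX_{\widetilde S}$ with the vector bundle $\EE$, so its class is the pull-back of $\lambda_g\cap[\widetilde S]$. Its image in $\cX$ is the closure of $S'$, and $S'$ is closed in $\cU$. It remains to push forward to $\cX$ and restrict to $\cU$.
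\end{proof}

By~\cite[Propositions~6.1 and~14.1]{Ful} and Section~\ref{fact:ct}, the classes $c_{2g}(Q)$ and $\DR_g|_{\Mct}$ are the push-forwards of the components of dimension $\dim\oM-g$ of
\[
c(Q)\cap s(W,\cU)\qquad\text{and}\qquad c(\EE^\vee)\cap s(Z,\Mct),
\]
respectively, where $s(\cdot,\cdot)$ is the Segre class. These two classes on $W\cong Z$ coincide. Indeed, $L$ is trivial over $W$, so $c(Q|_W)=c(\EE)c(\EE^\vee)$. Moreover, $p$ is smooth with relative tangent bundle $\EE$, so $c(\EE)\cap s(W,\cU)=s(Z,\Mct)$ by~\cite[Example~4.2.6]{Ful}.

Represent the common component by a cycle $\beta$ on $Z$, and let $\overline\beta$ be its closure in $\oM$. Lemma~\ref{lem:lambda} gives $c_{2g}(Q)=p^*(\lambda_g\cap\overline\beta)$. The class $\overline\beta-\DR_g$ is supported outside $\Mct$, so $\lambda_g\cap\overline\beta=\Lambda_{g,n}$. This proves Theorem~\ref{thm:chern}.

\subsection{Expansion over star trees}\label{sec:expansion}
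Let $m\geq1$ again. A tail of type $\tau=(h,I)$ varies in $\oM_{h,|I|+1}$, with its node as the only frozen marking. Let $D_\tau$ and $P_\tau$ be the divisor $D$ and the Laurent polynomial $P$ for this space. Let $\psi''$ be the cotangent class at the node on the side of the tail, and $\psi'$ the one on the other side. Put
\[
z_\tau\coloneqq1-a_\tau\psi',\qquad w_\tau\coloneqq1+a_\tau\psi'',\qquad
\Phi_\tau\coloneqq\frac{P_\tau(z_\tau)-P_\tau(w_\tau)}{z_\tau-w_\tau}.
\]
Here and below, divisions are performed on formal variables before classes are substituted. A non-root vertex $v$ of a star tree determines a type, and we write $\Phi_v$, $z_v$, $w_v$ accordingly.

\begin{lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:expansion}
\cc(D)=\sum_{T\text{ star}}\Big\langle\prod_{i\text{ at }v_r}\frac1{1-a_i\psi_i}\prod_{v\neq v_r}\Phi_v\Big\rangle_T ,
\end{equation}
where the first product is over the regular legs attached to the root.
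\end{lemma}

\begin{proof}
The sections $x_i$ are disjoint and $q_*(Kx_i^k)=(-1)^{k-1}\psi_i^k$. Hence $\cc(\sum a_ix_i)=\Psi^m_{g,n}$. We add the divisors $a_\tau C_\tau$ one at a time, in a total order that refines the partial order on $\mathcal T$.

Let $D'$ be the divisor reached just before $\tau$. The family $C_\tau\to\Delta_\tau$ is pulled back from the universal curve of $\oM_{h,|I|+1}$, and $K$ restricts to the class $K$ of that curve. An earlier divisor $C_{\tau'}$ meets $C_\tau$ only if $\tau'<\tau$, so $D'$ restricts to $D_\tau$. The divisor $C_\tau$ itself restricts to $\nu-y$, where $\nu=-\psi'-\psi''$ is the normal class of $\Delta_\tau$ and $y$ is the node. We may drop $y$, since it is killed by $K$. Now $w_\tau+a_\tau\nu=z_\tau$, so~\eqref{eq:shift} gives
\[
\log\frac{\cc(D'+a_\tau C_\tau)}{\cc(D')}
=\iota_{\tau*}\frac{\log\cc(D_\tau+a_\tau\nu)-\log\cc(D_\tau)}{\nu}
=\iota_{\tau*}\frac{\log\big(P_\tau(z_\tau)/P_\tau(w_\tau)\big)}{\nu}.
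\]
The self-intersection formula implies $\exp\iota_{\tau*}(\phi/\nu)=1+\iota_{\tau*}((e^\phi-1)/\nu)$ for any $\phi$ divisible by $\nu$. Therefore
\begin{equation}\label{eq:product}
\cc(D)=\Psi^m_{g,n}\prod_{\tau\in\mathcal T}(1+E_\tau),\qquad
E_\tau\coloneqq a_\tau\,\iota_{\tau*}\frac{\Phi_\tau}{P_\tau(w_\tau)} .
\end{equation}

Expand the product, and group the monomials by the set $\mathcal S$ of maximal types that occur in them. The group of $\mathcal S$ contributes
\[
\prod_{\tau\in\mathcal S}E_\tau\cdot\Big[\Psi^m_{g,n}\prod_{\substack{\tau'<\tau\\\text{for some }\tau\in\mathcal S}}(1+E_{\tau'})\Big].
\]
This is zero unless some curve has tails of all the types in $\mathcal S$. Such tails are disjoint, so they define a star tree $T$, and $\oM_T$ is the transverse intersection of the $\Delta_\tau$, $\tau\in\mathcal S$. Restrict the square bracket to $\oM_T$. On the root we get the first product in~\eqref{eq:expansion}. On the tail $\tau$ we get the right hand side of~\eqref{eq:product} for $\oM_{h,|I|+1}$, which equals $\cc(D_\tau)=P_\tau(w_\tau)$. This cancels the denominator of $E_\tau$.
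\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
We use induction on $n$, for all $g$ and $m$ at once. Theorem~\ref{thm:chern} for $m=1$ gives
\[
\Phi_v=R_v-\frac{\Lambda(v)}{z_vw_v},\qquad
R_v\coloneqq\sum_{k=0}^{2g(v)-2}\gamma_k(v)\,\frac{z_v^{2g(v)-1-k}-w_v^{2g(v)-1-k}}{z_v-w_v}.
\]
The class $R_v$ has degree at most $2g(v)-2$. Insert this in~\eqref{eq:expansion} and expand. In the second summand, $1/z_v$ is the factor of $\Psi(v_r)$ at the edge leading to $v$, and $-\Lambda(v)/w_v$ is the class that $\bD$ assigns to $v$. So the terms that contain no $R_v$ add up to $N^m_{g,n}$.

Next, collect the terms in which $R_v$ occurs at $k\geq1$ tails of fixed types, and nowhere else. Regard the nodes of these tails as $k$ additional frozen markings on the rest of the curve, which has genus $g_0$ and $n_0<n$ regular markings. As above, the other factors add up to $N^{m+k}_{g_0,n_0}$, or to $1$ if $n_0=0$. Since $m+k\geq2$, this class has degree at most $2g_0-2+m+k$ by induction. So the sum of the collected terms has degree at most
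\[
2g_0-2+m+k+\sum_{v}\big(1+(2g(v)-2)\big)=2g-2+m,
\]
where $v$ runs over the $k$ tails. Thus $N^m_{g,n}$ and $\cc(D)$ agree in degrees above $2g-2+m$, and Corollary~\ref{cor:cD} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Strategy of the proof}
In Step~1 we characterize $B^m$ by a linear equation. In Step~2 we show that $\bA$ is the inverse of $\bD$. In Step~3 we use this to rewrite the master relation as a solution of the equation from Step~1.

\subsection{Step 1: a linear equation for the \texorpdfstring{$B$}{B} class}

\begin{lemma}\label{lem:B}
For every $m\geq0$, the series $B^m$ is the unique $m$-series $X$ such that
\begin{equation}\label{eq:linear}
X_++X_-\circ\bPsi=\Psi^m .
\end{equation}
\end{lemma}

\begin{proof}
Put $J(X)=X_-\circ\bPsi-X_-$, so that~\eqref{eq:linear} reads $X+J(X)=\Psi^m$. The operator $J$ raises $2g+n$. Hence the unique solution is $\sum_{k\geq0}(-1)^kJ^k(\Psi^m)$.

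The operator $J$ discards the components of degree above $2g-2+m$, and then glues vertices decorated by $\Psi^1$ to a nonempty set of regular legs. Give level $i$ to the vertices added by the $i$-th application of $J$. The left hand side of~\eqref{eq:admissible} is the degree of the class formed by the levels $0,\dots,i$. So~\eqref{eq:admissible} says that this class is not discarded by the next application of $J$. Thus $(-1)^kJ^k(\Psi^m)$ is the part of~\eqref{eq:B} of height $k$.
\end{proof}

\subsection{Step 2: the \texorpdfstring{$A$}{A} class as an inverse}

\begin{lemma}\label{lem:inverse}
We have $\bD\circ\bA=\id$.
\end{lemma}

\begin{proof}
We show that $\bD$ and $\bA$ are the flows of one time-dependent vector field, taken in opposite directions. Let $\Lambda^{(r)}$ be the part of $\Lambda$ with $2g-1+n=r$. Let $\theta_r$ be the linear operator that glues one copy of $\Lambda^{(r)}$ to a regular leg:
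\[
\theta_r\,\id\coloneqq\Lambda^{(r)},\qquad
\theta_rX\coloneqq\sum_{T:\ V(T)=\{v_r,v\}}\big\langle X(v_r)\otimes\Lambda^{(r)}(v)\big\rangle_T .
\]
The right hand side of~\eqref{eq:splitting} is $\theta_{r_k}\cdots\theta_{r_1}\id$. Iterating~\eqref{eq:psi-target} to compute $\psi_0^{k-1}$ and $\psi_\infty^{k-1}$, we obtain
\begin{align}
\bA&=\sum_{k\geq0}\ \sum_{r_1,\dots,r_k\geq1}\ \prod_{i=1}^k\frac{r_i}{r_i+\dots+r_k}\ \theta_{r_k}\cdots\theta_{r_1}\id,\label{eq:A-trees}\\
\bD&=\sum_{k\geq0}(-1)^k\sum_{r_1,\dots,r_k\geq1}\ \prod_{i=1}^k\frac{r_i}{r_1+\dots+r_i}\ \theta_{r_k}\cdots\theta_{r_1}\id.\label{eq:D-trees}
\end{align}

Put $\theta(u)=\sum_rru^{r-1}\theta_r$, and consider the equation
\begin{equation}\label{eq:ODE}
\frac{d\bF}{du}=-\theta(u)\bF
\end{equation}
for a family of substitutions with components polynomial in $u$. Since $\theta_r$ raises $2g+n$, there is exactly one solution with a given value at a given point, and it is obtained by iterated integration. Let $\bF$ and $\bG$ be the solutions with $\bF(0)=\id$ and $\bG(1)=\id$. The products in~\eqref{eq:A-trees} and~\eqref{eq:D-trees} are the integrals of $\prod_ir_iu_i^{r_i-1}$ over $1>u_1>\dots>u_k>0$ and over $0<u_1<\dots<u_k<1$, respectively. Hence $\bG(0)=\bA$ and $\bF(1)=\bD$.

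By the Leibniz rule, the derivative of $\bD\circ\bG(u)$ is obtained by gluing $-\theta(u)\,\id$ to one of its regular legs in all possible ways. So $\bD\circ\bG(u)$ also solves~\eqref{eq:ODE}. It equals $\bF(u)$ at $u=1$, and therefore also at $u=0$.
\end{proof}

\subsection{Step 3: solution of the linear equation}
Let $m\geq1$. By Theorem~\ref{thm:master}, the substitution
\[
\bN\coloneqq\bPsi\circ\bD=\bD+N^1=\id+N^1_-
\]
is low, and $\Psi^m\circ\bD=N^m_-$ for $m\geq2$. Compose these identities with $\bA$ on the right. Lemma~\ref{lem:inverse} gives
\[
\bPsi=\bN\circ\bA,\qquad\Psi^m=A^m+N^m_-\circ\bA\quad(m\geq1).
\]
Substituting $\bA=\bN^{-1}\circ\bPsi$, we find
\begin{equation}\label{eq:solution}
\Psi^m=A^m+X^m\circ\bPsi,\qquad X^m\coloneqq N^m_-\circ\bN^{-1}.
\end{equation}
The series $X^m$ is low by Lemma~\ref{lem:group}, and $A^m_-=0$. So $A^m+X^m$ solves~\eqref{eq:linear}. By Lemma~\ref{lem:B}, the difference $B^m-A^m$ is the low series $X^m$.

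For $m=0$, apply $a^{-1}\pi_*$ to~\eqref{eq:solution} with $m=1$. The string equation gives $a^{-1}\pi_*\Psi^1=\Psi^0$. A low $1$-series vanishes in genus zero, so the root of each nonzero term of $X^1\circ\bPsi$ stays stable when the frozen leg is forgotten. Also, the weight of the root is always $a$. Hence
\[
\Psi^0=A^0+X^0\circ\bPsi,\qquad X^0\coloneqq a^{-1}\pi_*X^1 .
\]
The series $X^0$ is low, because $\pi_*$ lowers the degree by one. Lemma~\ref{lem:B} gives $B^0-A^0=X^0$.

It remains to check the dependence on the weights. The class $c_1(L)$ is linear in $a_1,\dots,a_n$, so $\Lambda_{g,n}=\gamma_{2g}$ is a homogeneous polynomial of degree $2g$. By~\eqref{eq:A-trees}, the degree $d$ component of $A^1_{g,n}$ is a homogeneous polynomial of degree $d$. The same holds for $A^0=B^0_+$. So the bound on the cohomological degree of $B^m_{g,n}-A^m_{g,n}$ is also a bound on its degree in the weights. This proves Theorem~\ref{thm:main}.\qed

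\begin{remark}\label{rem:final}
For $m\geq2$, one can take $\gamma_{2g}$ as the definition of $\Lambda_{g,n}$ and $\bD^{-1}$ as the definition of $\bA$. Sections~\ref{sec:facts} and~\ref{sec:top} and Lemma~\ref{lem:inverse} are then not needed. Thus the bound $\deg B^m_{g,n}\leq2g-2+m$, which gives the polynomiality of the Dubrovin--Zhang equations~\cite[Theorem~4.7]{BS}, is proved in the Chow ring with no use of double ramification cycles or virtual classes.
\end{remark}

\end{document}
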